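\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jb}{\overline{J}}

\begin{document}
\title[Rank Four Nahm Sum Identities of Cao and Wang]
{A Short Proof of Some Rank Four Nahm Sum Identities of Cao and Wang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Wang evaluated twelve specializations of the rank four Nahm sum with
quadratic form $i^2+j^2+k^2+l^2-ij-ik-il+jk+jl$ by means of a constant term in
two variables and Bailey pairs. We derive all twelve evaluations from the
$q$-binomial theorem, the Jacobi triple product identity and the Durfee
rectangle identity. The main observation is that two Durfee summations turn a
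two-parameter specialization of the sum into the theta function of the
hexagonal lattice. The six harder evaluations follow from this fact and shifts
of the summation indices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $q=e^{2\pi\mathrm{i}\tau}$ with $\operatorname{Im}\tau>0$. For
$n\in\{0,1,2,\dots\}\cup\{\infty\}$ we write
\[
(a;q)_n:=\prod_{0\le k<n}(1-aq^k),\qquad
(a_1,\dots,a_m;q)_n:=\prod_{r=1}^m(a_r;q)_n,
\]
and we abbreviate
\begin{gather*}
J_m:=(q^m;q^m)_\infty,\qquad J_{a,m}:=(q^a,q^{m-a},q^m;q^m)_\infty,\\
\Jb_{a,m}:=(-q^a,-q^{m-a},q^m;q^m)_\infty .
\end{gather*}

The sum sides of the Rogers--Ramanujan identities are the best known examples
of \emph{Nahm sums}
\[
f_{A,B,C}(q):=\sum_{n\in\Z_{\ge0}^r}
\frac{q^{\frac12n^{\mathrm T}An+n^{\mathrm T}B+C}}{(q;q)_{n_1}\cdots(q;q)_{n_r}},
\]
where the positive definite matrix $A$, the vector $B$ and the scalar $C$ are
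rational. Nahm asked when such a sum is modular. Zagier \cite{Zagier} answered
the question for rank $r=1$ and listed candidates of ranks two and three. A
candidate is usually confirmed by writing it in terms of the products $J_m$
and $J_{a,m}$.

Cao and Wang \cite{CW3,CW4} produced further candidates by their lift-dual
operation, which raises the rank by one and then inverts the matrix. In
\cite{CW4} they obtained nine sets of rank four candidates and confirmed four.
Identities that they conjectured for the other sets have since been proved by
Li \cite{Li} and by Shi and Wang \cite{SW}.

Three of the four confirmed sets reduce to known single sums as soon as three
indices are summed by Euler's identity, and we do not revisit them. Our subject
is the remaining set, the lift-dual of the ``CW Example 1''. It is treated in
\cite[Theorem 4.1]{CW4}, the result featured in the introduction of that paper.
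The theorem gives twelve evaluations of
\begin{equation}\label{F-defn}
F(u,v,w,t;q):=\sum_{i,j,k,l\ge0}
\frac{u^iv^jw^kt^l\,q^{Q}}{(q;q)_i(q;q)_j(q;q)_k(q;q)_l},
\end{equation}
where
\[
Q:=i^2+j^2+k^2+l^2-ij-ik-il+jk+jl .
\]
The proof in \cite{CW4}, which is the only one we know of, starts from a
constant term in two variables and the $q$-Gauss sum. Six evaluations are then
completed with four identities from Slater's list. The other six use a double
sum identity of Bressoud, six computations with Bailey pairs (involving lemmas
of Lovejoy and Mc~Laughlin), two product formulas for theta series of weight
$3/2$, and the Frye--Garvan algorithm for verifying theta function identities.

We prove the whole theorem from three textbook identities. The starting point
is that
\begin{equation}\label{Q-split}
Q=ij+kl+(a^2-ab+b^2),\qquad a=k+j-i,\quad b=l+j-i .
\end{equation}
The Durfee rectangle identity removes first $ij$ and then $kl$, leaving
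\[
F\Big(\frac1{wt},wt,w,t;q\Big)=\frac1{J_1^2}\sum_{a,b\in\Z}w^at^bq^{a^2-ab+b^2}
\]
(see Lemma \ref{lem-key}). One of the six harder evaluations is the case $t=1$.
The other five are reached through the shifts $i\mapsto i+1$ and
$k\mapsto k+1$. For example, we get
\begin{gather*}
F(1,q,1,q;q)=\frac{J_3^3}{J_1^3},\qquad
F(q,1,q^{-1},1;q)=2\frac{J_3^3}{J_1^3},\\
F(q,q^{-1},q^{-1},q^{-1};q)=6\frac{J_3^3}{J_1^3}.
\end{gather*}
The first two values are given in \cite{CW4} as sums of two products, and we
prove that form as well.

The tools themselves are not new. Zagier \cite{Zagier} applied the Durfee
rectangle identity to Nahm sums. Cao and Wang \cite{CW26} use it for sums of
rank three. Li \cite{Li} uses an extension of it for other sums of rank four,
along with the cubic theta function \eqref{cubic} and its splitting by parity.
Relations obtained by shifting an index go back to Rogers and Ramanujan, and
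Goswami \cite{Goswami} has recently applied them systematically to Nahm sums.
One such relation is already used in \cite{CW4} to pass from \eqref{id-10} to
\eqref{id-11} below, and we keep that step. For the six easier evaluations, the
cancellation of products in \eqref{gen} and the resulting sum \eqref{single}
are due to Cao and Wang \cite{CW4}; we only shorten their derivation and
evaluation. What we add is the double use of Durfee rectangles through
\eqref{Q-split}, and the arguments in parts (3)--(5) of the proof, which
replace Bressoud's identity and the Bailey pairs.

Section \ref{sec-pre} lists the classical identities that we need. Section
\ref{sec-CW} states the theorem in full and proves it.

\section{Preliminaries}\label{sec-pre}

We take three results for granted. The first is the $q$-binomial theorem
\cite[Theorem 2.1]{Andrews}
\begin{equation}\label{q-binomial}
\sum_{n\ge0}\frac{(a;q)_n}{(q;q)_n}z^n=\frac{(az;q)_\infty}{(z;q)_\infty},
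\qquad |z|<1,
\end{equation}
with its limiting cases due to Euler \cite[Corollary 2.2]{Andrews}:
\begin{equation}\label{Euler}
\sum_{n\ge0}\frac{z^n}{(q;q)_n}=\frac1{(z;q)_\infty}\quad(|z|<1),\qquad
\sum_{n\ge0}\frac{z^nq^{n(n-1)/2}}{(q;q)_n}=(-z;q)_\infty .
\end{equation}
The second is the Jacobi triple product identity \cite[Theorem 2.8]{Andrews}
\begin{equation}\label{Jacobi}
\sum_{n\in\Z}z^nq^{n(n-1)/2}=(-z,-q/z,q;q)_\infty .
\end{equation}
The third is the Durfee rectangle identity (see \cite[Corollary 2.6]{Andrews}
or \cite[(27)]{Zagier}): for every $n\in\Z$,
\begin{equation}\label{Durfee}
\sum_{\substack{i,j\ge0\\ j-i=n}}\frac{q^{ij}}{(q;q)_i(q;q)_j}=\frac1{J_1}.
\end{equation}
It sorts partitions by the largest $i\times j$ rectangle with $j-i=n$ that fits
in the Ferrers diagram.

Products are converted by the rule $1+x=(1-x^2)/(1-x)$, which gives
\begin{equation}\label{Jbar}
(-q;q)_\infty=\frac{J_2}{J_1},\qquad
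\Jb_{a,m}=\frac{J_m^2J_{2a,2m}}{J_{2m}J_{a,m}}\quad(0<a<m).
\end{equation}
For $x\in\Z$ put $T(x):=\sum_{m\in\Z}q^{2m^2+xm}$. Since
$q^{x^2/8}T(x)=\sum_{n\equiv x\ (\mathrm{mod}\ 4)}q^{n^2/8}$, we have
\begin{equation}\label{T-shift}
T(x)=q^{(y^2-x^2)/8}\,T(y)\qquad\text{if } x\equiv\pm y\pmod 4 .
\end{equation}
In particular we may take $y=1$ for every odd $x$. By \eqref{Jacobi},
\begin{equation}\label{T-values}
T(0)=\frac{J_4^5}{J_2^2J_8^2},\qquad
T(1)=J_4(-q;q^2)_\infty=\frac{J_2^2}{J_1},\qquad
T(2)=2\frac{J_8^2}{J_4}.
\end{equation}

The next lemma is used to write our answers as products. The identities
\eqref{E0} and \eqref{E1} are Nos.\ 39 and 38 of Slater \cite{Slater}, and the
product formula in \eqref{cubic} is \cite[Proposition 2.2]{BBG}. We include
the standard arguments to show that nothing beyond \eqref{Euler} and
\eqref{Jacobi} is involved.

\begin{lemma}\label{lem-products}
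We have
\begin{gather}
E_0(q):=\sum_{n\ge0}\frac{q^{2n^2}}{(q;q)_{2n}}
=\frac{J_{1,8}J_{6,16}}{J_1J_{16}},\label{E0}\\
E_1(q):=\sum_{n\ge0}\frac{q^{2n^2+2n}}{(q;q)_{2n+1}}
=\frac{J_{3,8}J_{2,16}}{J_1J_{16}},\label{E1}\\
\sum_{a,b\in\Z}(a-b)q^{a^2-ab+b^2+b}
=\frac13\sum_{a,b\in\Z}q^{a^2-ab+b^2+b}=\frac{J_3^3}{J_1}.\label{cubic}
\end{gather}
\end{lemma}

\begin{proof}
(1) By \eqref{Euler} and \eqref{T-values},
\[
E_0(q^2)+qE_1(q^2)=(-q;q^2)_\infty=\frac{T(1)}{J_4}
=\frac1{J_4}\sum_{n\in\Z}\big(q^{8n^2+2n}+q^{8n^2-6n+1}\big).
\]
Comparing even and odd parts and using \eqref{Jacobi}, we get
$E_0(q)=\Jb_{3,8}/J_2$ and $E_1(q)=\Jb_{1,8}/J_2$. Now apply \eqref{Jbar} and
$J_{1,8}J_{3,8}=J_1J_8^2/J_2$.

(2) The triple $(n_1,n_2,n_3)=(a-b,-a,b+1)$ runs over all integer triples with
sum $1$, and the exponent in \eqref{cubic} equals $(n_1^2+n_2^2+n_3^2-1)/2$. By
symmetry the weight $n_1$ may be replaced by $(n_1+n_2+n_3)/3=1/3$. This is the
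first equality.

A cyclic shift of the triple changes $n_2-n_3$ by $\pm1$ modulo $3$, so the
triples with $n_2\equiv n_3\pmod 3$ contribute one third of the unweighted sum.
They are written uniquely as $(1+m_2-m_3,\,m_3-m_1,\,m_1-m_2)$ with integers
$m_1+m_2+m_3=0$, and the exponent becomes
$\frac32(m_1^2+m_2^2+m_3^2)+m_2-m_3$. Their contribution is therefore the
coefficient of $z^0$ in
\[
\prod_{r=-1}^{1}\sum_{m\in\Z}z^mq^{3m^2/2+rm}
=J_3^3\,(-q^{1/2}z,-q^{1/2}/z;q)_\infty
=\frac{J_3^3}{J_1}\sum_{m\in\Z}z^mq^{m^2/2},
\]
where both steps use \eqref{Jacobi}.
\end{proof}

\section{Lift-dual of the CW Example 1}\label{sec-CW}

The form $Q$ is positive definite, because
\begin{equation}\label{Q-squares}
2Q=i^2+j^2+(k-l)^2+(j+k+l-i)^2 .
\end{equation}
Hence \eqref{F-defn} converges absolutely and is an entire function of
$u,v,w,t$. The following is \cite[Theorem 4.1]{CW4}, supplemented by the last
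equality in \eqref{W-defn}.

\begin{theorem}\label{thm-main}
We have
\begin{align}
F(u,v,w,t;q^2)&=F(u,v,t,w;q^2),\label{id-0}\\
F(q^{-2},q,q^2,1;q^2)&=\frac{1}{J_1J_2J_{16}}
 \Big(2\frac{J_8^2J_{1,8}J_{6,16}}{J_4}
 +\frac{J_4^5J_{3,8}J_{2,16}}{J_2^2J_8^2}\Big),\label{id-1}\\
F(q^{-1},1,q,q^{-1};q^2)&=2\frac{J_2^2}{J_1^2},\label{id-2}\\
F(q^{-3},q^2,q^3,q;q^2)&=q^{-1}\frac{J_2^2}{J_1^2},\label{id-3}\\
F(q,q^{-2},q^{-1},q^{-1};q^2)&=2\frac{J_2^2}{J_1^2},\label{id-4}\\
F(1,q^{-1},1,1;q^2)&=\frac{J_4^5J_{1,8}J_{6,16}}{J_1J_2^3J_8^2J_{16}}
 +2q\frac{J_8^2J_{3,8}J_{2,16}}{J_1J_2J_4J_{16}},\label{id-5}\\
F(q^{-1},1,q,q;q^2)&=\frac{J_2^2}{J_1^2},\label{id-6}\\
F(q^{-3},q^3,q^3,q^2;q^2)&=q^{-1}\frac{J_6^2}{J_1J_3},\label{id-7}\\
F(q^{-1},q,q,q^2;q^2)&=\frac{J_6^2}{J_1J_3},\label{id-8}\\
F(u,1/u,1/u,1;q^2)&=\frac1{J_2^2}\Big((-q^2u,-q^2/u,q^4;q^4)_\infty
 (-q^6u,-q^6/u,q^{12};q^{12})_\infty\nonumber\\
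&\quad+q^2(-u,-q^4/u,q^4;q^4)_\infty
 (-q^{12}u,-1/u,q^{12};q^{12})_\infty\Big),\label{id-9}\\
F(1,q^2,1,q^2;q^2)&=\frac13W,\label{id-10}\\
F(q^2,1,q^{-2},1;q^2)&=\frac23W,\label{id-11}\\
F(q^2,q^{-2},q^{-2},q^{-2};q^2)&=6\frac{J_6^3}{J_2^3},\label{id-12}
\end{align}
where $u\neq0$ in \eqref{id-9} and
\begin{equation}\label{W-defn}
W:=\frac{J_{12}^2}{J_2^2J_{24}}
\Big(\frac{J_4^5J_{4,24}}{J_2^2J_8^2J_{2,12}}+\frac{2J_8^3}{J_4^2}\Big)
=3\frac{J_6^3}{J_2^3}.
\end{equation}
\end{theorem}

The identities \eqref{id-7}--\eqref{id-12} rest on the following lemma. When
the base of $F$ or $\Theta$ is omitted, it is $q$.

\begin{lemma}\label{lem-key}
For $wt\ne0$ we have
\begin{equation}\label{theta}
F\Big(\frac1{wt},wt,w,t;q\Big)=\Theta(w,t;q)
:=\frac1{(q;q)_\infty^2}\sum_{a,b\in\Z}w^at^bq^{a^2-ab+b^2}.
\end{equation}
For all $u,v,w,t$ we have
\begin{align}
F(u,v,w,t)&=F(qu,v,w,t)+qu\,F(q^2u,v/q,w/q,t/q),\label{shift-i}\\
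F(u,v,w,t)&=F(u,v,qw,t)+qw\,F(u/q,qv,q^2w,t).\label{shift-k}
\end{align}
\end{lemma}

\begin{proof}
Put $n=j-i$, $a=k+n$ and $b=l+n$. Then
\begin{equation}\label{Q-n}
Q=ij+n^2+n(k+l)+k^2+l^2=ij+kl+a^2-ab+b^2,
\end{equation}
so the summand on the left of \eqref{theta} is
\[
\frac{q^{ij}}{(q;q)_i(q;q)_j}\cdot\frac{q^{kl}}{(q;q)_k(q;q)_l}\cdot
w^at^bq^{a^2-ab+b^2}.
\]
For fixed $(n,k,l)$ the first factor sums to $1/J_1$ by \eqref{Durfee}. The
triples $(n,k,l)$ with a given $(a,b)\in\Z^2$ correspond to all pairs
$k,l\ge0$ with $l-k=b-a$, so the second factor also sums to $1/J_1$. This
proves \eqref{theta}.

In $F(u,v,w,t)-F(qu,v,w,t)$ the summand acquires the factor $1-q^i$. Cancel it
and replace $i$ by $i+1$, which adds $1+2i-j-k-l$ to $Q$. This gives
\eqref{shift-i}. In the same way, replacing $k$ by $k+1$ adds $1-i+j+2k$ to $Q$
and gives \eqref{shift-k}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
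Interchanging $k$ and $l$ gives \eqref{id-0}.

(1) The left sides of \eqref{id-1}--\eqref{id-6} are
\[
H_{e,\eps}:=F(q^{-e},q^{e-1},q^e,q^{e-2\eps};q^2)
\]
for $(e,\eps)=(2,1),(1,1),(3,1),(-1,0),(0,0),(1,0)$, in this order. Let
$\eps\in\{0,1\}$ and let $z\neq0$ be small. In the following series we sum over
$j$ and $k$ by \eqref{Euler}, use
$(-q^{1-2l}z;q^2)_\infty=z^lq^{-l^2}(-q/z;q^2)_l(-qz;q^2)_\infty$, and sum over
$l$ by \eqref{q-binomial}:
\begin{align}
\sum_{j,k,l\ge0}
\frac{z^{j+k+l}q^{j^2-j+(k-l)^2-2\eps l}}{(q^2;q^2)_j(q^2;q^2)_k(q^2;q^2)_l}
&=(-z;q)_\infty\sum_{l\ge0}\frac{(-q/z;q^2)_l}{(q^2;q^2)_l}(q^{-\eps}z)^{2l}
\nonumber\\
&=\frac{(-z;q)_\infty(-q^{1-2\eps}z;q^2)_\infty}
       {(q^{-\eps}z,-q^{-\eps}z;q)_\infty}
=\frac{(-qz;q^2)_\infty}{(q^{-\eps}z;q)_\infty}\nonumber\\
&=\sum_{k,s\ge0}\frac{z^{k+s}q^{k^2-\eps s}}{(q^2;q^2)_k(q;q)_s}.\label{gen}
\end{align}
Multiply the coefficient of $z^N$ by $q^{i^2+(N-i)^2+e(N-i)}/(q^2;q^2)_i$ and
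sum over $i,N\ge0$. By \eqref{Q-squares}, the left side gives $H_{e,\eps}$. On
the right put $m=k-i$, so that $N-i=m+s$ and $i^2+k^2=m^2+2ik$. Applying
\eqref{Durfee} in base $q^2$ to the pair $(i,k)$, we find
\begin{equation}\label{single}
H_{e,\eps}=\frac1{J_2}\sum_{s\ge0}\frac{q^{s^2+(e-\eps)s}}{(q;q)_s}\,T(2s+e).
\end{equation}

If $e$ is odd, then \eqref{T-shift}, \eqref{T-values} and \eqref{Euler} give
\[
H_{e,\eps}=q^{(1-e^2)/8}\frac{J_2}{J_1}
\sum_{s\ge0}\frac{q^{(s^2+es)/2-\eps s}}{(q;q)_s}
=q^{(1-e^2)/8}\frac{J_2}{J_1}\,(-q^{(e+1)/2-\eps};q)_\infty .
\]
This proves \eqref{id-2}, \eqref{id-3}, \eqref{id-4} and \eqref{id-6}. If $e$
is even, we separate even and odd $s$ and obtain from \eqref{T-shift}
\[
J_2H_{2,1}=T(2)E_0(q)+T(0)E_1(q),\qquad J_2H_{0,0}=T(0)E_0(q)+qT(2)E_1(q).
\]
By \eqref{T-values}, \eqref{E0} and \eqref{E1}, these are \eqref{id-1} and
\eqref{id-5}.

(2) By \eqref{theta} and the substitution $(a,b)\mapsto(-a,-b)$, the left side
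of \eqref{id-9} equals $\Theta(u,1;q^2)$. Writing $(a,b)$ as $(m+n,2n)$ or
$(m+n,2n+1)$, we get
\[
J_2^2\,\Theta(u,1;q^2)
=\sum_{m,n\in\Z}u^{m+n}\big(q^{2m^2+6n^2}+q^{2m^2-2m+6n^2+6n+2}\big),
\]
and \eqref{id-9} follows from \eqref{Jacobi}. At $u=q^{-2}$ the right side of
\eqref{id-9} is
\[
J_2^{-2}\big(T(2)\Jb_{4,12}+T(0)\Jb_{2,12}\big)=W
\]
by \eqref{Jbar} and \eqref{T-values}. The left side is
$\Theta(q^2,1;q^2)=\Theta(1,q^2;q^2)=3J_6^3/J_2^3$ by \eqref{cubic}. This
proves the last equality in \eqref{W-defn}.

(3) Let $G_e:=F(q^{-e},q^e,q^e,q^2;q^2)$ for $e=1,3$. We compute $G_1+qG_3$
and then show that its two terms are equal. Apply \eqref{shift-k} in base $q^2$
at $(q^{-1},q,q^{-1},q^2)$. With \eqref{theta}, \eqref{T-shift} and
\eqref{Jacobi} this gives
\begin{align}
G_1+qG_3&=\Theta(q^{-1},q^2;q^2)
=\frac1{J_2^2}\sum_{b\in\Z}q^{2b^2+2b}\,T(-2b-1)\nonumber\\
&=\frac1{J_1}\sum_{b\in\Z}q^{3b(b+1)/2}=2\frac{J_6^2}{J_1J_3}.\label{G-sum}
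\end{align}
On the other hand, by the first equality in \eqref{Q-n} we may sum over $i,j$
using \eqref{Durfee}:
\begin{align*}
G_e&=\frac1{J_2}\sum_{k,l\ge0}
\frac{q^{2k^2+2l^2+ek+2l}}{(q^2;q^2)_k(q^2;q^2)_l}\,T(2k+2l+e)\\
&=q^{(1-e^2)/8}\frac{J_2}{J_1}\sum_{k,l\ge0}
\frac{q^{(3k^2-2kl+3l^2+ek+(4-e)l)/2}}{(q^2;q^2)_k(q^2;q^2)_l}.
\end{align*}
Interchanging $k$ and $l$ shows that the last sum is the same for $e=1$ and
$e=3$. Hence $G_1=qG_3$, and \eqref{G-sum} yields \eqref{id-7} and
\eqref{id-8}.

(4) In the last two parts we work in base $q$. Put
\[
R(w,t):=F\Big(\frac q{wt},wt,w,t\Big),
\]
which is symmetric in $w$ and $t$ by \eqref{id-0}. Apply \eqref{shift-i} at
$(1/(qwt),qwt,w,qt)$, and then apply \eqref{shift-k} to the second term:
\begin{align}
\Theta(w,qt)&=R(w,qt)+\frac1{wt}F\Big(\frac q{wt},wt,\frac wq,t\Big)
\label{R-1}\\
&=R(w,qt)+\frac1{wt}R(w,t)+\frac1tR(qw,t).\nonumber
\end{align}
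The cases $(w,t)=(z,1)$ and $(w,t)=(1,z)$ read
\begin{align*}
\Theta(z,q)&=R(z,q)+z^{-1}R(z,1)+R(qz,1),\\
\Theta(1,qz)&=R(1,qz)+z^{-1}R(1,z)+z^{-1}R(q,z).
\end{align*}
When we subtract, the symmetry of $R$ leaves
\begin{equation}\label{R-2}
(1-z^{-1})R(z,q)=\Theta(z,q)-\Theta(1,qz)
=\frac1{J_1^2}\sum_{a,b\in\Z}(z^a-z^b)\,q^{a^2-ab+b^2+b}.
\end{equation}
Both sides are holomorphic for $z\ne0$, and the series converges locally
uniformly. Differentiating at $z=1$ and using \eqref{cubic}, we get
\[
F(1,q,1,q)=R(1,q)=\frac13\Theta(1,q)=\frac{J_3^3}{J_1^3}.
\]
Then \eqref{R-1} with $w=t=1$ gives
\[
F(q,1,q^{-1},1)=\Theta(1,q)-R(1,q)=2\frac{J_3^3}{J_1^3}.
\]
Replacing $q$ by $q^2$ and using \eqref{W-defn}, we obtain \eqref{id-10} and
\eqref{id-11}.

(5) By \eqref{shift-k} and \eqref{theta},
\begin{align*}
F(q,q^{-1},q^{-1},q^{-1})&=F(q,q^{-1},1,q^{-1})+F(1,1,q,q^{-1})\\
&=\Theta(1,q^{-1})+\Theta(q,q^{-1}).
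\end{align*}
The substitutions $(a,b)\mapsto(-a,-b)$ and $(a,b)\mapsto(a,a-b)$ preserve
$a^2-ab+b^2$, and they turn the two terms, respectively, into
$\Theta(1,q)=3J_3^3/J_1^3$. Replacing $q$ by $q^2$ proves \eqref{id-12}.
\end{proof}

The proof gives a little more than Theorem \ref{thm-main}. The identity
\eqref{R-2} extends \eqref{id-10} by a free parameter. Moreover, let $A$ be the
matrix of the form $2Q$. Completing the square in \eqref{theta} shows that
$f_{A,B,C}(q)$ is a binary theta series divided by $q^{1/12}J_1^2$, and hence
is modular, for
\[
B=(-\beta-\gamma,\ \beta+\gamma,\ \beta,\ \gamma)^{\mathrm T},\qquad
C=\frac{\beta^2+\beta\gamma+\gamma^2}{3}-\frac1{12},\qquad
\beta,\gamma\in\mathbb{Q}.
\]
The one-parameter family \eqref{id-9} of Cao and Wang is the case $\gamma=0$.

\end{document}
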